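\documentclass[11pt, a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\defbold}{\textbf}
\newcommand{\inv}{^{-1}}
\newcommand{\triv}{\{1\}}
\newcommand{\tCDI}{(\mathrm{CDI})}
\newcommand{\Sub}{\mathrm{Sub}}
\newcommand{\grp}[1]{\langle #1 \rangle}
\newcommand{\ol}[1]{\overline{#1}}

\begin{document}

\title{A short proof of the decomposition theorem\\ for locally compact coset spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In \cite{Reid}, C. D. Reid showed that a compactly generated closed subgroup of a locally compact group is joined to the whole group by finitely many closed subgroups, each of which is open, cocompact or maximal closed in the next.  We give a short proof of this theorem, including its control of the factors by a prescribed identity neighbourhood.  The proof uses only compactness and Zorn's lemma, and treats all locally compact groups at once.  In particular, there is no need to divide out by a compact normal subgroup to make the identity component a Lie group.
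\end{abstract}

\tableofcontents

\addtocontents{toc}{\protect\setcounter{tocdepth}{1}}

\section{Introduction}

Let $G$ be a locally compact group, always assumed Hausdorff, and let $H$ be a closed subgroup.  Following Reid \cite{Reid}, a \defbold{$\tCDI$ factorization} of $G/H$ is a finite series of closed subgroups from $H$ to $G$ in which every factor $L/K$ is compact, discrete or \defbold{irreducible}, where the last term means that $K$ is a maximal proper closed subgroup of $L$.  The main theorem of \cite{Reid} provides such a series whenever $H$ is compactly generated.  In this article we prove it in the following form.

\begin{thm}[{See Section~\ref{sec:existence}}]\label{thm:cdi}
Suppose that $H$ is a compactly generated closed subgroup of a locally compact group $G$, and fix a compact identity neighbourhood $O \subseteq G$.  Then there are closed subgroups
\[
H = H_0 \le H_1 \le \dots \le H_n = G
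\]
such that each pair $(K,L) = (H_{i-1},H_i)$ satisfies at least one of the following conditions:
\begin{enumerate}[(i)]
\item $K \cap O = L \cap O$ and $K = \grp{H,K \cap O}$;
\item $L \subseteq OK$, and $K$ and $L$ are compactly generated;
\item $K$ is a maximal proper closed subgroup of $L$ and $L = \grp{H,L \cap O}$.
\end{enumerate}
\end{thm}

The series in \cite[Theorem~1.2]{Reid} starts instead at $HR$, where $R$ is a compact normal subgroup for which $G^\circ R/R$ is a Lie group.  That version is the case of Theorem~\ref{thm:cdi} in which the given subgroup is $HR$, and the Lie hypothesis turns out to be unnecessary.

\begin{cor}[{See Section~\ref{sec:compact}}]\label{cor:R}
Take $G$, $H$ and $O$ as in Theorem~\ref{thm:cdi}, and let $R$ be any compact normal subgroup of $G$.  Then there are closed subgroups
\[
H \le HR = H_0 \le H_1 \le \dots \le H_n = G
\]
such that each pair $(H_{i-1},H_i)$ satisfies one of (i)--(iii) with $HR$ in place of $H$.  If $R \subseteq O$, or more generally if $HR = \grp{H,HR \cap O}$, then each pair satisfies one of (i)--(iii) as written.
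\end{cor}

One point of wording needs care.  The proof in \cite{Reid} begins by passing to $G/R$, so the conclusion it reaches is the first assertion of Corollary~\ref{cor:R}.  The statement there retains $H$ in (i) and (iii) without asking that $R \subseteq O$.  It has to be read modulo $R$, since the literal reading already fails for a group of order $4$ (Example~\ref{ex:R}).

The only earlier proof that we know of is the one in \cite[\S\S3.1--3.5]{Reid}, which builds the series upwards from $H$ in two stages.  For zero-dimensional coset spaces it develops a theory of thickenings and thin factors, and inducts on a degree that counts double cosets.  The general case is then reduced to this one using Van Dantzig's theorem and a second induction, on the dimension of a Lie group; the existence of a suitable $R$ rests on the Gleason--Yamabe theorem.  The same two kinds of invariant underlie the essentially chief series of Reid and P. R. Wesolek \cite{RW-EC}, whose totally disconnected case is also presented in \cite{Lederle}.

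Our argument has no division into cases, no numerical invariant and no structure theory.  We work downwards from $G$.  Consider the closed subgroups $L = \grp{H,L \cap O}$ that can be joined to $G$ by a series of the required kind.  There is a minimal one, because the intersection of a chain of them is cocompact in some member of the chain.  A minimal one must be $H$, because otherwise we could step down to a subgroup that is maximal or cocompact.  Both statements come from a single elementary lemma (Lemma~\ref{lem:criterion}).  The whole proof is contained in Sections~\ref{sec:prelim}, \ref{sec:chains} and~\ref{sec:existence}, and does not depend on any of the references.

Several of the ingredients have precedents.  Reduced subgroups are taken from \cite[Definition~3.1]{Reid}.  Lemma~\ref{lem:criterion} is a version of the classical rewriting argument which shows that compact generation passes to closed cocompact subgroups (A. M. Macbeath and S. \'{S}wierczkowski \cite{MS}), and that cocompactness is a Chabauty-open condition in a compactly generated group (see \cite[Lemma~3.2 and Proposition~3.4]{BHK}, where the result is credited to Stieglitz and Oler); compare also \cite[Lemma~2.3]{Reid}.  Chain conditions like those of Lemma~\ref{lem:chains} appear for normal subgroups in \cite[Proposition~2.5]{CM} and \cite[Theorem~3.3]{RW-EC}, and for thin factors in \cite[Lemmas~3.14 and~3.17]{Reid}.  The alternative between a maximal subgroup and a chain with dense union is used in \cite[Proposition~3.18 and \S3.5]{Reid}.  What we add is the observation that one compact set tests cocompactness in all reduced subgroups simultaneously, together with the minimality argument that replaces both inductions.

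We note two by-products.  Applied to the diagonal subgroup of $G \times G$, as in \cite[Proposition~2.2]{Reid}, Theorem~\ref{thm:cdi} gives an essentially chief series for every compactly generated locally compact group $G$, now without any Lie theory.  Also, although the proof involves no counting, the length of the series can be bounded afterwards by a covering number; see Section~\ref{sec:length}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Reduced subgroups}

From now on $G$, $H$ and $O$ are as in Theorem~\ref{thm:cdi}, and (i), (ii) and (iii) always refer to the conditions in that theorem.  Let $\Sub(G/H)$ be the set of closed subgroups of $G$ that contain $H$, ordered by inclusion.  Choose a compact generating set $S$ of $H$ and put
\[
X = S \cup S\inv \cup O \cup O\inv, \qquad C = XO.
\]
Both sets are compact, and $1 \in O \subseteq C$.

\begin{defn}
For $K \in \Sub(G/H)$, put $K^* = \grp{H,K \cap O}$.  We call $K$ \defbold{reduced} if $K = K^*$.
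\end{defn}

The subgroup $K^*$ is open in $K$, hence closed in $G$, and $K^* \cap O = K \cap O$.  Thus $K^*$ is a reduced element of $\Sub(G/H)$, and the pair $(K^*,K)$ satisfies (i).

\subsection{A criterion for cocompactness}

In the next lemma it is important that $C$ does not depend on $K$ or $L$.

\begin{lem}\label{lem:criterion}
Let $K \le L$ be elements of $\Sub(G/H)$, with $L$ reduced.  If $L \cap C \subseteq OK$, then $(K,L)$ satisfies (ii).
\end{lem}

\begin{proof}
Since $L$ is reduced, it is generated by the compact symmetric set $L \cap X$.  Let $J$ be the subgroup generated by the compact set $K \cap O\inv C$, and let $P = (L \cap O)J \subseteq L$.

Take $x \in L \cap X$ and $u \in L \cap O$.  Then $xu \in L \cap C$, so $xu = vk$ for some $v \in O$ and $k \in K$.  Here
\[
v = xuk\inv \in L \cap O \quad \text{and} \quad k = v\inv xu \in K \cap O\inv C \subseteq J,
\]
so $xuJ = vJ \subseteq P$.  This shows that $xP \subseteq P$ for every $x \in L \cap X$.  As $1 \in P$, we obtain
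\[
L = (L \cap O)J \subseteq OK.
\]
Intersecting with $K$ gives $K = (K \cap O)J$.  Since $K \cap O \subseteq K \cap O\inv C \subseteq J$, it follows that $K = J$, so $K$ is compactly generated.
\end{proof}

\section{The $\tCDI$ factorization}

\subsection{Chain conditions}\label{sec:chains}

\begin{lem}\label{lem:chains}
Let $\mc{K}$ be a nonempty chain in $\Sub(G/H)$.
\begin{enumerate}[(a)]
\item If $L = \ol{\bigcup \mc{K}}$ is reduced, then $(K,L)$ satisfies (ii) for some $K \in \mc{K}$.
\item If every member of $\mc{K}$ is reduced and $K = \bigcap \mc{K}$, then $(K,L)$ satisfies (ii) for some $L \in \mc{K}$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $W$ be the interior of $O$.  By Lemma~\ref{lem:criterion}, in each part it is enough to arrange that $L \cap C \subseteq WK$.

(a)
For $g \in L$, the neighbourhood $W\inv g$ of $g$ meets some $K \in \mc{K}$, and then $g \in WK$.  So the sets $WK$, for $K \in \mc{K}$, form a chain of open sets covering the compact set $L \cap C$.  One of them therefore contains $L \cap C$.

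(b)
The sets $(L \cap C) \setminus WK$, for $L \in \mc{K}$, form a chain of compact sets whose intersection is $(K \cap C) \setminus WK = \emptyset$.  One of them is therefore empty.
\end{proof}

\subsection{Existence of the factorization}\label{sec:existence}

\begin{proof}[Proof of Theorem~\ref{thm:cdi}]
Let $\mc{A}$ be the set of reduced $L \in \Sub(G/H)$ for which there is a finite series of closed subgroups from $L$ to $G$, with every consecutive pair satisfying one of (i)--(iii).  We must show that $H \in \mc{A}$.  Since every pair $(K^*,K)$ satisfies (i), we have $G^* \in \mc{A}$, and for $K \le L$ in $\Sub(G/H)$ we have the following implication:
\begin{equation}\label{eq:step}
\text{if $L \in \mc{A}$ and $(K,L)$ satisfies (ii) or (iii), then $K^* \in \mc{A}$.}
\end{equation}

Let $K$ be the intersection of a nonempty chain in $\mc{A}$.  Then $K^* \in \mc{A}$ by Lemma~\ref{lem:chains}(b) and \eqref{eq:step}, and $K^*$ is a lower bound for the chain.  By Zorn's lemma, $\mc{A}$ has a minimal element $L$.

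Suppose that $L \neq H$, so that $\mc{P} = \{K \in \Sub(G/H) \mid K < L\}$ is nonempty.  By \eqref{eq:step} and the minimality of $L$, no pair $(K,L)$ with $K \in \mc{P}$ satisfies (ii) or (iii).  The failure of (ii) means, by Lemma~\ref{lem:chains}(a), that no chain in $\mc{P}$ has union dense in $L$.  Hence every nonempty chain in $\mc{P}$ has an upper bound in $\mc{P}$, namely the closure of its union, and Zorn's lemma gives a maximal element $K$ of $\mc{P}$.  But $L$ is reduced, so $(K,L)$ satisfies (iii), a contradiction.  Thus $H = L \in \mc{A}$.
\end{proof}

\subsection{Compact normal subgroups}\label{sec:compact}

\begin{proof}[Proof of Corollary~\ref{cor:R}]
The subgroup $HR$ is closed and is generated by the compact set $S \cup R$.  Applying Theorem~\ref{thm:cdi} to $HR$ gives the first assertion.  If $HR = \grp{H,HR \cap O}$, then for every subgroup $K \ge HR$ we have $HR \le \grp{H,K \cap O}$, and hence $\grp{HR,K \cap O} = \grp{H,K \cap O}$.  This gives the second assertion.
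\end{proof}

The second assertion does need some hypothesis on $R$, even when $G$ is a Lie group.

\begin{example}\label{ex:R}
Let $G$ be cyclic of order $4$, let $R$ be its subgroup of order $2$, and let $H = O = \triv$.  Every series from $HR$ to $G$ has $(R,G)$ as a consecutive pair.  This pair fails (ii) because $OR = R \neq G$.  It fails (i) and (iii), as written, because $\grp{H,R \cap O}$ and $\grp{H,G \cap O}$ are both trivial.
\end{example}

\subsection{The number of factors}\label{sec:length}

The induction on the degree in \cite{Reid} implicitly bounds the length of the series in the zero-dimensional case.  One more application of Lemma~\ref{lem:criterion} gives a bound in general.  Choose subsets $V_1,\dots,V_m$ of $G$ that cover $C$ and satisfy $V_jV_j\inv \subseteq O$.  For instance, finitely many right translates of an open identity neighbourhood $V$ with $VV\inv \subseteq O$ will do.

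\begin{prop}
The series in Theorem~\ref{thm:cdi} can be chosen with $n < 4m$.
\end{prop}

\begin{proof}
The proof of Theorem~\ref{thm:cdi} shows that $H$ belongs to every set $\mc{A}$ of reduced subgroups that contains $G^*$ and satisfies \eqref{eq:step}.  Taking the smallest such set, we find that $H$ is obtained from $G^*$ by finitely many applications of \eqref{eq:step}.  That is, there is a series of closed subgroups
\[
H = K^*_0 \le K_0 \le K^*_1 \le K_1 \le \dots \le K^*_r \le K_r = G
\]
in which each pair $(K_{i-1},K^*_i)$ satisfies (ii) or (iii).  Choose one with $r$ as small as possible, and let $T_i = \{j \mid K^*_i \cap V_j \neq \emptyset\}$.  The sets $T_i$ increase with $i$, and $T_0 \neq \emptyset$ because $1 \in C$.

Suppose that $T_i = T_{i+2}$ for some $0 \le i \le r-2$.  Each $g \in K^*_{i+2} \cap C$ lies in some $V_j$, and this $V_j$ then also contains some $k \in K^*_i$; thus $g \in V_jV_j\inv k \subseteq OK_i$.  By Lemma~\ref{lem:criterion}, the pair $(K_i,K^*_{i+2})$ satisfies (ii).  We can therefore delete $K^*_{i+1}$ and $K_{i+1}$ from the series, contrary to the choice of $r$.

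It follows that $m \ge |T_r| \ge 1 + \lfloor r/2 \rfloor$.  Hence $r \le 2m-1$, and the series has length $n = 2r+1 < 4m$.
\end{proof}

\end{document}
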